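\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\GG}{\mathbf G}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Locus}

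\title{Orbital degeneracy loci and the Calabi--Yau condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedetti, Filippini, Manivel and Tanturri constructed varieties with trivial canonical bundle as orbital degeneracy loci, from partially decomposable three-forms in six variables and from Richardson nilpotent orbits. We prove that, over any Fano manifold and in any dimension at least two, all connected components of these varieties are Calabi--Yau. In particular, neither construction yields a hyperk\"ahler manifold of dimension four or more. The vector bundles are only assumed to be globally generated. For three-forms on a nef bundle we compute the cohomology of the structure sheaf over an arbitrary projective manifold.
\end{abstract}

\section{Introduction}

Knowing that a variety has trivial canonical bundle does not tell us what kind of variety it is. It may be Calabi--Yau, hyperk\"ahler, abelian, or a mixture of these. A method for constructing such varieties therefore raises the question of which types it can reach.

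Orbital degeneracy loci were introduced by Benedetti, Filippini, Manivel and Tanturri in \cite{BFMT1}. Their Proposition 2.8 controls the canonical bundle of these loci, and they apply it to partially decomposable three-forms and to Richardson orbits. One of their aims was to find hyperk\"ahler fourfolds, but the examples they examined, one at a time and by computer, were Calabi--Yau. Their only general result on the type is \cite[Proposition 3.3]{BFMT1}, which gives simple connectedness when the data extend to a larger ambient variety. In \cite{BFMT2} the formula for the canonical bundle was extended to Gorenstein orbit closures, and Hilbert squares of K3 surfaces were obtained from other orbits. So the answer depends on the orbit. We give it here for the two families of \cite{BFMT1}.

We work over $\CC$. As in \cite{BFMT1}, we call a $d$-dimensional variety with trivial canonical bundle \emph{Calabi--Yau} if $\HH^q(\cO)=0$ for $0<q<d$. Canonical singularities are allowed.

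Let $Y\subset\wedge^3\CC^6$ be the cone of tensors $v\wedge\omega$. Let $X$ be a connected projective manifold of dimension $n=d+5$, with a vector bundle $E$ of rank six and a line bundle $M$. Set
\[
F=\wedge^3E\otimes M,\qquad L=\det E\otimes M^2 .
\]
The hypothesis of \cite[Proposition 3.1 and \S3.2.2]{BFMT1} is
\begin{equation}\label{hyp}
F\text{ is globally generated and }K_X=L^{-5}.
\end{equation}
For a general section $s$ of $F$, the locus $D_Y(s)$ where $s$ is partially decomposable is then empty or of pure dimension $d$. It has canonical singularities and trivial canonical bundle, and it is smooth for $d\le4$.

\begin{theorem}\label{thmFano}
Assume \eqref{hyp}, with $X$ Fano and $d\ge2$. Then every connected component of $D_Y(s)$ is Calabi--Yau. Moreover $D_Y(s)$ is non-empty if $d\ge3$, and connected if $d\ge4$.
\end{theorem}

If $E$ itself has some positivity, the Fano hypothesis can be dropped.

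\begin{theorem}\label{thmNef}
Assume \eqref{hyp}, with $S^3E\otimes M$ nef. If $D_Y(s)$ is non-empty, then
\[
\HH^q(D_Y(s),\cO)\simeq \HH^q(X,\cO_X)\oplus \HH^{d-q}(X,\cO_X)^*\qquad\text{for all }q.
\]
It is non-empty as soon as $L$ has Iitaka dimension at least seven.
\end{theorem}

This covers all the examples of \cite[\S3.3]{BFMT1}, including those whose ambient variety is not Fano. For nilpotent orbits we also obtain the fundamental group; the notation is recalled in Section \ref{secNilp}.

\begin{theorem}\label{thmNilp}
Let $P$ be a proper parabolic subgroup of a connected semisimple group $G$. Let $\cE$ be a principal $G$-bundle on a projective manifold $X$, and $L$ an ample line bundle such that $\ad_\cE\otimes L$ is globally generated and $K_X=L^{-\dim P}$. Let $s$ be a general section. If the associated zero locus $\mathscr Z(\tilde s)\subset\cE_{G/P}$ has dimension at least two, then each of its connected components is a simply connected Calabi--Yau manifold.
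\end{theorem}

Applying vanishing theorems to a resolution of a degeneracy locus is a classical method, see \cite[\S3]{Ma}. Combined with duality, it gives Theorem \ref{thmNef}. It is not enough for Theorem \ref{thmFano} in low dimension, because $F$ is usually not ample and $E$ need not be nef. We handle the one remaining bundle geometrically: a non-zero cohomology class would force $X$ to fibre in varieties of dimension at most six, and a count of lines rules this out. The questions that we do not settle are listed in Remark \ref{remOpen}.

\medskip
Section \ref{secVan} contains the vanishing results. Theorems \ref{thmNef} and \ref{thmFano} are proved in Section \ref{secForms}, and Theorem \ref{thmNilp} in Section \ref{secNilp}. Section \ref{secFano} explains an observation of \cite[Appendix B]{BFMT1} on Fano degeneracy loci. The computations with Bott's theorem are in Appendix \ref{app}.

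\section{Vanishing techniques for orbital degeneracy loci}\label{secVan}

In this section we recall the resolution of $D=D_Y(s)$ and bound the cohomology of its terms. We assume that $F$ is globally generated. The condition on $K_X$ is only imposed where stated.

\subsection{The resolution}

The wedge product gives $F^*\simeq F\otimes L^{-1}$. Hence $\det F=L^{10}$, and $L$ is globally generated, being a quotient of $\wedge^2F$. Replacing $(E,M)$ by $(E^*,M\otimes\det E)$, or by $(E\otimes M',M\otimes M'^{-3})$ for a line bundle $M'$, changes neither $F$, $L$ nor $D$.

Let $\ad E$ be the bundle of traceless endomorphisms of $E$. From now on we omit the tensor sign before powers of $L$. By \cite[\S\S2.2--2.3]{BFMT2}, $\cO_D$ has the locally free resolution
\begin{equation}\label{res}
\cC_\bullet:\quad 0\to L^{-5}\to FL^{-4}\to(\ad E)L^{-3}\to(\ad E)L^{-2}\to FL^{-2}\to\cO_X .
\end{equation}

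Let $\pi:\GG\to X$ be the Grassmann bundle of rank three quotients of $E$, and $\cO(1)$ the Plücker line bundle, normalized by $\pi_*\cO(1)=F$. With $W=\HH^0(X,F)$ we have $\GG\subset X\times\PP(W^*)$, and
\begin{equation}\label{Krel}
K_{\GG/X}=\cO(-6)\otimes L^3 .
\end{equation}

\subsection{Direct images of the canonical bundle}

Let $\Gamma$ be the image of $GL_6$ in $GL(\wedge^3\CC^6)$, and let $U$ be the quotient by $\Gamma$ of the space of surjections $W\to\wedge^3\CC^6$. This smooth variety is affine over the Grassmannian of rank $20$ quotients of $W$, since $\Gamma$ is reductive. There is a classifying map $\psi:X\to U$. The objects $F$, $L$, $\ad E$, $\GG$ and $\cC_\bullet$ are pulled back from $U$, where we give them the same names. So is the bundle $\PP(E)$ of rank one quotients, together with $\cO_{\PP(E)}(3)\otimes M$.

The image $\bar X=\psi(X)$ is finite over the Grassmannian. Thus $L$ is ample on $\bar X$, and $\nu=\dim\bar X$ is the Iitaka dimension of $L$. Put $\cS_j=R^j\psi_*K_X$. If $L$ is ample, then $\psi$ is finite and one may read $\cS_0=K_X$ throughout.

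We will use Kollár's theorems, see \cite{Ko86} and \cite[Theorem 10.19]{Ko95}. For a surjection $g$ from a projective manifold $T$ onto a projective variety, they state that:
\begin{itemize}
\item the sheaves $R^jg_*K_T$ are torsion-free, and $Rg_*K_T\simeq\bigoplus_jR^jg_*K_T[-j]$;
\item these sheaves have no higher cohomology after a nef and big twist;
\item if the target is smooth and the general fibre is connected of dimension $f$, then $R^fg_*K_T$ is the canonical bundle of the target.
\end{itemize}

\begin{lemma}\label{dual}
Suppose that $K_X=L^{-5}$. For every vector bundle $V$ on $\bar X$,
\[
\HH^i(\cS_j\otimes V)^*\simeq \HH^{\nu-i}(\cS_{n-\nu-j}\otimes V^*L^5).
\]
\end{lemma}

\begin{proof}
Let $\mathbb D$ denote Grothendieck duality on $\bar X$. We have $\mathbb D(R\psi_*K_X)=R\psi_*\cO_X[n]$, that is
\[
\textstyle\bigoplus_j\mathbb D(\cS_j)[j]\simeq\bigoplus_j\cS_jL^5[n-j].
\]
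The cohomology sheaves of $\mathbb D(\cS_j)$ in degrees other than $-\nu$ are torsion. They are direct summands of torsion-free sheaves, so they vanish. Comparing degrees gives $\mathbb D(\cS_j)\simeq\cS_{n-\nu-j}L^5[\nu]$.
\end{proof}

\begin{proposition}\label{van}
For all $j$ and all $t\ge0$, we have $\HH^i(\cS_j\otimes VL^t)=0$ in the following cases. In the last two columns $S^3E\otimes M$ is assumed to be nef.
\[
\begin{array}{c|cccc|cc}
V& FL^3& FL&(\ad E)L^3&(\ad E)L^2& FL&(\ad E)L^2\\ \hline
&i>3&i>9&i>2&i>6&i>3&i>2
\end{array}
\]
\end{proposition}

\begin{proof}
We use the Borel--Le Potier spectral sequence as in \cite{Ma}, with Saito's vanishing theorem in place of Nakano's. Recall from \cite[\S2.g]{Sa} and \cite{Po} that if $\mathcal M$ is a polarizable Hodge module with projective support, and $A$ is ample on this support, then
\[
\mathbb H^i(\mathrm{gr}^F_p\mathrm{DR}(\mathcal M)\otimes A)=0\qquad\text{for all $p$ and all } i>0 .
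\]
Take $\mathcal M=\mathcal H^j\psi_*\QQ_X^H[n]$ and put $\cG_p=\mathrm{gr}^F_{-p}\mathrm{DR}(\mathcal M)$. Then $\cG_n=\cS_j$, and $\cG_p=0$ for $p>n$.

Let $\pi:T\to U$ be either $\GG$ or $\PP(E)$, of relative dimension $m=9$ or $5$. Fix $a\ge0$, and filter the complex
\[
\mathcal B=\mathrm{gr}^F_{-n-a}\mathrm{DR}(\pi^*\mathcal M[m])
\]
by the degree of forms along $U$. The graded pieces are $\pi^*\cG_{n+a-a'}\otimes\Omega^{a'}_\pi[m-a']$ for $a'\ge a$, and the piece $a'=a$ is a subcomplex. We choose $T$, a line bundle $A$ on $T$, and $a$ as follows.
\begin{center}
\begin{tabular}{ccccccc}\toprule
$T$&$A$&$a$&$b$&$V$&$c=m-a-b$&$(a',b')$\\ \midrule
$\GG$&$\cO(3)L^2$&5&1&$FL^3$&3&\\
$\GG$&$\cO(1)L$&0&0&$FL$&9&\\
$\GG$&$\cO(4)L$&6&1&$(\ad E)L^3$&2&\\
$\GG$&$\cO(2)L$&3&1&$(\ad E)L^2$&5&$(6,3)$\\
$\PP(E)$&$\cO(3)\otimes ML$&2&0&$FL$&3&\\
$\PP(E)$&$\cO(6)\otimes M^2L$&4&0&$(\ad E)L^2$&1&$(5,0)$\\ \bottomrule
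\end{tabular}
\end{center}
Over $\bar X$, each $AL^t$ is the product of a nef and $\pi$-ample line bundle with a positive power of $L$. It is therefore ample, and $\mathbb H^{>0}(\mathcal B\otimes AL^t)=0$.

By Appendix \ref{app}, $R\pi_*(\Omega^a_\pi\otimes A)=V[-b]$. For $a'>a$ all the sheaves $R^{b'}\pi_*(\Omega_\pi^{a'}\otimes A)$ vanish, except for the one in the last column, which is $L^2$. When that column is empty, $R\pi_*(\mathcal B\otimes A)=\cS_j\otimes V[c]$, and we get vanishing for $i>c$. Otherwise $a'+b'=m$, and there is an exact sequence
\[
\mathbb H^{i-c-1}(\cG_{n+a-a'}L^{2+t})\to \HH^i(\cS_j\otimes VL^t)\to\mathbb H^{i-c}(\mathcal B\otimes AL^t).
\]
Both ends vanish for $i>c+1$.
\end{proof}

\subsection{A parity constraint}

For Pfaffian subschemes the next observation is well known, see \cite{Wal}.

\begin{proposition}\label{parity}
Let $Y'$ be an invariant cone of odd codimension $c$ in a representation of a reductive group, with Gorenstein coordinate ring. Let $D_{Y'}(s)\subset X$ have the expected codimension and even dimension. Let $\cC'_\bullet$ be its resolution given by \cite[\S2]{BFMT2}, and suppose that $K_X=\cC'_c$. Then $\chi(\cO_{D_{Y'}(s)})$ is even.
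\end{proposition}

\begin{proof}
The resolution is self-dual, so $\cC'_{c-i}\simeq(\cC'_i)^*\otimes K_X$. Since $c$ and $\dim X$ are odd, Serre duality gives $(-1)^{c-i}\chi(\cC'_{c-i})=(-1)^i\chi(\cC'_i)$. The terms of the alternating sum thus come in equal pairs.
\end{proof}

A hyperkähler fourfold has $\chi(\cO)=3$. So under \eqref{hyp} alone, with no assumption on $X$ or $E$, the locus $D_Y(s)$ is never a hyperkähler fourfold.

\section{Partially decomposable forms}\label{secForms}

In this section we assume \eqref{hyp} and study the four middle terms of \eqref{res}, first for nef bundles and then on Fano manifolds.

\subsection{Nef bundles}

\begin{proof}[Proof of Theorem \ref{thmNef}]
The locus $D$ is the preimage of a locus of codimension five in $\bar X$. It is therefore empty if $\nu\le4$, and we assume $\nu\ge5$. By Lemma \ref{dual} and Proposition \ref{van}, the sheaves $\cS_j\otimes(\ad E)L^3$ and $\cS_j\otimes(\ad E)L^2$ are acyclic, and
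\[
\HH^i(\cS_j\otimes FL^3)\ne0\quad\Longrightarrow\quad \nu-3\le i\le3 .
\]

Suppose first that such a group is non-zero, so that $\nu\le6$. We claim that $D$ is empty. Let $\bar\GG$ be the Grassmann bundle over $\bar X$, and $\phi:\bar\GG\to B\subset\PP(W^*)$ the surjection defined by $\cO(1)$. The sheaf $\mathcal T=\pi^*\cS_j\otimes K_{\bar\GG/\bar X}$ is the $j$-th direct image of $K_\GG$ on $\bar\GG$. Hence the sheaves $R^i\phi_*\mathcal T$ are summands of direct images of $K_\GG$ on $B$. By \eqref{Krel} and Kollár's vanishing theorem,
\[
\HH^i(\cS_j\otimes FL^3)=\HH^i(\bar\GG,\mathcal T(7))=\HH^0(B,R^i\phi_*\mathcal T(7)).
\]
Torsion-freeness forces $i\le\nu+9-\dim B$, so $\dim B\le12$ and $\pi_*c_1(\cO(1))^{13}=0$.

By the push-forward formula of \cite{JLP}, this class is a combination with strictly positive coefficients of the Schur classes $s_4,s_{31},s_{22},s_{211}$ of the nef $\QQ$-twisted bundle $E\langle\frac13M\rangle$. These classes are non-negative on complete intersections of ample divisors \cite[\S8.3]{La}, so each of them vanishes on all such intersections. Now \cite[Proposition B.1]{BFMT1} gives
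\begin{equation}\label{class}
[D]=e_1(e_1^4+e_2^2+2e_1e_3-4e_4)=e_1(s_4+3s_{31}+3s_{22}+6s_{211}),
\end{equation}
where the $e_i$ are the Chern classes of $E\langle\frac13M\rangle$. As $e_1=c_1(L)$ is nef, $D$ has degree zero. This proves the claim.

In the remaining case all the sheaves $\cS_j\otimes FL^3$ are acyclic, and so are the $\cS_j\otimes FL$, by duality. We have
\[
\textstyle R\psi_*\cO_D\simeq\bigoplus_j\cS_jL^5\otimes\cC_\bullet[-j].
\]
Only the two extreme terms of $\cS_jL^5\otimes\cC_\bullet$ have cohomology. They contribute $\HH^0(\cS_jL^5)$ in degree $0$ and, by Lemma \ref{dual}, $\HH^\nu(\cS_j)$ in degree $\nu-5\ge0$. No differential can connect them. Hence
\[
\HH^q(\cO_D)\simeq \HH^0(\cS_qL^5)\oplus \HH^\nu(\cS_{q+5-\nu})=\HH^q(\cO_X)\oplus \HH^{q+5}(K_X).
\]
By Serre duality this is the stated formula. In particular $D\neq\emptyset$.
\end{proof}

\begin{remark}
The bound seven is sharp. Let $X$ be the double cover of $\PP^6$ branched along a smooth quartic, $E$ the pull-back of $T_{\PP^6}(-1)$, and $M=\cO_X$. Then \eqref{hyp} holds, but $e_i=e_1^i$, so $D$ is empty by \eqref{class}.
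\end{remark}

\subsection{Fano ambient varieties}

We no longer assume any positivity of $E$. The main step is the following.

\begin{proposition}\label{acyclic}
If $X$ is Fano and $n\ge7$, then $FL^{-2}$ is acyclic.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmFano}, assuming Proposition \ref{acyclic}]
By Serre duality $FL^{-4}$ is acyclic too. By Proposition \ref{van} and duality, $\HH^i((\ad E)L^{-2})$ vanishes unless $n-6\le i\le2$, and $\HH^i((\ad E)L^{-3})$ vanishes unless $n-2\le i\le6$.

In the hypercohomology spectral sequence of \eqref{res}, these groups lie in total degrees $i-2\le0$ and $i-3\ge d$ respectively. The two extreme terms contribute $\CC$ in degrees $0$ and $d$. Thus $\HH^q(\cO_D)=0$ for $0<q<d$.

For $n\ge8$ there is no term of negative degree, so $\HH^0(\cO_X)$ survives and $D\neq\emptyset$. For $n\ge9$ it is the only term of degree zero, so $D$ is connected.
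\end{proof}

We prove Proposition \ref{acyclic} by contradiction. \emph{Until the end of its proof, $X$ is Fano, $n\ge7$, and $\HH^q(FL^{-2})\neq0$ for some $q$.}

Let $\phi:\GG\to B$ be the Stein factorization of the morphism defined by $\cO(1)$. Let $\Phi$ be a general fibre and $f$ its dimension. The projection $\pi$ embeds $\Phi$ in $X$, and we identify $\Phi$ with its image. By \eqref{Krel},
\[
K_\GG=\cO(-6)\otimes L^{-2},\qquad K_\Phi=L^{-2}|_\Phi .
\]
For general $x\in X$, let $\gamma_x:\GG_x\dashrightarrow\Gr(f,T_xX)$ send a point $p$ to the tangent space at $x$ of the fibre of $\phi$ through $p$.

\begin{lemma}\label{linear}
We have $f\in\{2,3\}$ and $n\le f+9$. On a desingularization $\tilde B$ of $B$, the line bundle $K_{\tilde B}(7)$ has a non-zero section. In Plücker coordinates, $\gamma_x$ is given by linear forms.
\end{lemma}

\begin{proof}
Let $\tilde\phi:\tilde\GG\to\tilde B$ be a smooth birational model of $\phi$. Then
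\[
\HH^q(FL^{-2})=\HH^q(\tilde\GG,K_{\tilde\GG}(7))=\HH^0(\tilde B,R^q\tilde\phi_*K_{\tilde\GG}(7)).
\]
Since $\Phi$ is Fano, torsion-freeness forces $q=f$, and the last group is $\HH^0(K_{\tilde B}(7))$. Proposition \ref{van} and Serre duality give $f\le3$ and $n-f\le9$. Moreover $f\ne0$, because $FL^{-2}=F^*L^{-1}$ has no sections.

Pull back a non-zero section of $K_{\tilde B}(7)$ as a twisted differential form. We obtain a section of
\[
\Omega_\GG^{\dim B}(7)=\wedge^fT_\GG\otimes\cO(1)\otimes L^{-2},
\]
which spans $\wedge^fT_\phi$ at a general point. Applying $d\pi$ and pushing forward to $X$, we get a non-zero morphism
\[
\tau:F^*L^2=FL\longrightarrow\wedge^fT_X .
\]
By construction, the linear map $\tau_x$ induces $\gamma_x$ on $\GG_x\subset\PP(F_x^*)$.

If $f=1$, then $\HH^0(T_XL^{-1})\ne0$, since $F$ is globally generated. By Wahl's theorem \cite{Wah} this implies $(X,L)=(\PP^n,\cO(1))$, hence $n=4$, a contradiction.
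\end{proof}

\subsubsection{An invariant distribution}

\begin{lemma}\label{form}
There exist an integer $e\ge n-f-3$ and an invertible subsheaf $N\subset\Omega_X^e$ such that $N|_\Phi$ is trivial.
\end{lemma}

\begin{proof}
We work near a general point $p\in\GG_x$. The distributions $\cA=T_\pi$ and $\cK=T_\phi$ are integrable, and $\cA\cap\cK=0$. The Lie bracket defines
\[
\beta:\cA\to\Hom\big(\cK,\,T_\GG/(\cA+\cK)\big),
\]
which is the differential of $\gamma_x$. The space $\cA_p$ is a tensor product of two three-dimensional spaces, and its rank one tensors $u\otimes v$ are tangent to lines of $\GG_x$. By Lemma \ref{linear}, $\gamma_x$ maps such a line to a line or a point. So $\beta(u\otimes v)$ has rank at most one. By unique factorization,
\[
\beta(u\otimes v)=\kappa(u,v)\otimes w(u,v).
\]
Here $\kappa$ and $w$ are polynomial maps, with values in $\cK_p^*$ and $(T_\GG/(\cA+\cK))_p$, whose bidegrees add up to $(1,1)$. Let $J$ and $I$ be the spans of their respective values; we take both to be zero if $\beta=0$.

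We claim that $\dim J\ge2$. If $\beta=0$, then $\gamma_x$ is constant. If $\dim J=1$, then $\gamma_x$ maps a general line to a pencil of subspaces, whose base is the hyperplane $J^\perp$. This hyperplane is then constant along general lines, hence constant on $\GG_x$. In both cases, since $f\ge2$, some non-zero $t\in T_xX$ belongs to $\gamma_x(p)$ for all general $p$.

The derivative along $t$ of the map $x\mapsto F_x^*\subset W^*$ is a linear map $F_x^*\to W^*/F_x^*$. It kills all these points $p$, so it is zero. But $x\mapsto F_x^*$ is finite, hence an immersion at the general point $x$. This proves the claim.

Thus $\kappa$ is not constant, and $w$ has bidegree $(0,0)$, $(1,0)$ or $(0,1)$. Consequently
\begin{equation}\label{tensor}
\dim I\le3,\qquad\beta(\cA_p)=J\otimes I .
\end{equation}

Let $\cD=\cA+\cK+[\cA,\cK]$. Its corank is $e=n-f-\dim I\ge n-f-3$. The bracket induces a pairing $\beta':(\cA+\cK)_p\otimes I\to(T_\GG/\cD)_p$. For $a,a'\in\cA_p$ and $t,t'\in\cK_p$, the Jacobi identity gives
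\[
\beta'(a',\beta(a)t)=\beta'(a,\beta(a')t),\qquad
\beta'(t',\beta(a)t)=\beta'(t,\beta(a)t').
\]
We show that $\beta'=0$. Let $w\in I$.
\begin{itemize}
\item Let $a'$ have rank one. Since $\dim J\ge2$, there is $t\notin J^\perp$ with $\beta(a')t=0$. By \eqref{tensor} there is $a$ with $\beta(a)t=w$. So $\beta'(a',w)=0$.
\item Let $t'$ be arbitrary. Choose $0\ne\kappa\in J$ with $\kappa(t')=0$, then $a$ with $\beta(a)=\kappa\otimes w$, and $t$ with $\kappa(t)=1$. So $\beta'(t',w)=0$.
\end{itemize}
Therefore $[\cA,\cD]\subset\cD$ and $[\cK,\cD]\subset\cD$. Since $\pi$ and $\phi$ have connected fibres, $\cD^\perp\subset\Omega_\GG$ is generically a pull-back both from $X$ and from $B$.

As $\pi$ is smooth, the saturation of $\det\cD^\perp$ in $\Omega^e_\GG$ is $\pi^*N$ for a saturated invertible subsheaf $N\subset\Omega_X^e$. Over a dense open subset of $B$ it is also a pull-back by $\phi$. Hence $N|_\Phi$ is trivial.
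\end{proof}

\subsubsection{Lines}

A \emph{line} in $X$ is a curve of $L$-degree one. It is smooth and rational, since $L$ is globally generated, and families of lines are unsplit.

Let $a_1\ge\dots\ge a_6$ be the splitting type of $E\langle\frac13M\rangle$ on a line $C$. The sums of three $a_i$ are non-negative integers, and $\sum a_i=1$. So $a_1+a_2+a_3=1$ and $a_4+a_5+a_6=0$. As the differences $a_i-a_j$ are integers, the type is $(1,0,\dots,0)$ or $(\frac13,\dots,\frac13,-\frac23)$, according to $M\cdot C$ modulo $3$. After twisting and possibly dualizing $E$, which does not affect $\GG$, we may assume that
\begin{equation}\label{split}
E|_C\simeq\cO(1)\oplus\cO^5,\qquad M|_C\simeq\cO .
\end{equation}

Let $\rho:X\dashrightarrow\Sigma$ be the rationally connected fibration defined by all the covering families of lines of $N$-degree zero \cite[IV.4.16]{Ko96}. It restricts to a proper morphism on a dense open set. Let $X_0$ be a general fibre and $m$ its dimension.

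\begin{lemma}\label{fibre}
We have $5\le m\le f+3$. A general $\Phi$ is contained in a general fibre $X_0$, and it meets every closed subvariety of $X_0$ of codimension at most $f+5-m$.
\end{lemma}

\begin{proof}
\emph{Step 1: $m\le f+3$.} We have $K_{X_0}=L^{-5}|_{X_0}$, so $X_0$ is Fano or a point. Every curve in $X_0$ is numerically a combination of the lines defining $\rho$ \cite[\S4]{ACO}, so $N|_{X_0}$ is trivial. Thus $\Omega^e_X|_{X_0}$ has a non-zero section. The conormal bundle of $X_0$ is trivial, and $X_0$ carries no holomorphic forms of positive degree. It follows that $n-m\ge e$, so $m\le f+3$.

\emph{Step 2: $\rho$ contracts $\Phi$.} We use the classification of del Pezzo manifolds \cite[Theorem 3.3.1]{IP}. Either $\Phi$ has Picard number one and is covered by rational curves of $L$-degree at most two, or it is one of $(\PP^1)^2$, $(\PP^1)^3$, $\PP(T_{\PP^2})$, $Bl_{pt}\PP^3$. In each case it suffices to show that $\rho$ contracts the general member $C$ of any covering family of rational curves on $\Phi$ with $L\cdot C\le2$. Such a curve is free in $X$ and satisfies $N\cdot C=0$. If it is a line, we are done.

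Suppose that $L\cdot C=2$. Since $N\cdot C=0$, the bundle $T_X|_C$ has at least $e$ trivial summands, hence at most six positive ones. The same holds for small deformations of $C$. The parametrizations of these deformations form a smooth space of dimension $n+10$, on which evaluation at two points has rank at most $n+6$. So $C$ moves while keeping two general points $x,y\in C$ fixed.

By bend and break \cite[II.5]{Ko96}, $x$ and $y$ lie on a connected cycle $C_1+C_2\equiv C$ made of two lines. A line through a general point of $X$ is free, so it has non-positive $N$-degree. If $x\in C_1$ and $y\in C_2$, it follows that $N\cdot C_1=N\cdot C_2=0$. Otherwise, for general $y\in C$, both points lie on one line $C_1$. Then $C$ lies in the locus swept out by a family of lines through $x$, so it is numerically proportional to $C_1$ \cite[\S4]{ACO}, and $N\cdot C_1=0$. In both cases $\rho(x)=\rho(y)$.

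\emph{Step 3: $m\ge5$.} By the Kobayashi--Ochiai theorem, $X_0$ is $\PP^4$, a quadric $\QQ^5$, or a del Pezzo sixfold. Suppose that $X_0=\PP^4$. Then $\Phi$ is a quadric surface or a cubic threefold, so it contains two or six lines through its general point $x$.

We may assume \eqref{split} for all lines of $X_0$. The subbundle $\cO(1)\subset E|_C$ defines a morphism $\lambda$ from the $\PP^3$ of lines through $x$ to the $\PP^5$ of one-dimensional subspaces of $E_x$. Let $p\in\GG_x$ be general, given by a quotient $E_x\to Q$. A line $C\ni x$ lies in the fibre of $\phi$ through $p$ exactly when $Q$ extends to a trivial quotient of $E|_C$. This means that $\lambda(C)\subset\ker(E_x\to Q)$. So the lines in question form the preimage under $\lambda$ of a general plane, and their number is $(\lambda^*\cO(1))^3$. Neither $2$ nor $6$ is a cube, a contradiction.

\emph{Step 4: intersections.} If $X_0=\QQ^5$, then $\Phi$ meets every subvariety of codimension at most $f$. If $m=6$, then $f=3$, and we have to treat codimension at most two. By \cite[Theorem 3.3.1]{IP}, either $X_0$ is a weighted complete intersection, or $X_0=\Gr(2,5)$. In the first case $b_2=b_4=1$ and the assertion is clear.

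On $\Gr(2,5)$, Pieri's rule shows that $\sigma_1\cdot\Phi$ and $\sigma_2\cdot\Phi$ are non-zero, so it remains to exclude $\sigma_{11}\cdot\Phi=0$. In that case a general section of the dual tautological bundle would not vanish on $\Phi$. This bundle would restrict to an extension of $L$ by $\cO_\Phi$, which splits by Kodaira vanishing. All the planes parametrized by $\Phi$ would then contain a fixed vector. So $\Phi$ would be a linear $\PP^3$, contradicting $K_\Phi=L^{-2}|_\Phi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{acyclic}]
By Lemmas \ref{linear} and \ref{fibre},
\[
1\le\dim\Sigma=n-m\le f+9-m\le7 .
\]
By \cite[Theorem 2.1]{KMM} there is a family $V$ of rational curves, not contracted by $\rho$, whose locus dominates $\Sigma$. Choose it of minimal degree. By \cite[Lemma 6.5, Corollary 6.6]{ACO}, its anticanonical degree is at most $\dim\Sigma+1\le8$, and $\dim\Loc(V_x)\le\dim\Sigma$ for general $x\in\Loc(V)$.

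Thus $V$ is a family of lines, and $\dim V\ge n+2$. By \cite[IV.2.6]{Ko96},
\[
\dim\Loc(V)+\dim\Loc(V_x)\ge n+4 .
\]
The closed set $\Loc(V)$ therefore has codimension at most $\dim\Sigma-4\le f+5-m$. By Lemma \ref{fibre} it meets a general $\Phi$, so $\pi^{-1}(\Loc(V))$ dominates $B$.

Let $C$ be a line of $V$, normalized as in \eqref{split}. A general three-dimensional subspace of $\HH^0(E|_C)=\CC^7$ defines a rank three quotient of $E|_C$. This is a lift $\tilde C\subset\GG$ of $C$ with $\cO(1)\cdot\tilde C=1$. These lifts form a family of dimension $\dim V+12\ge n+14$, and they sweep out a dense subset of $\pi^{-1}(\Loc(V))$.

Their images $\ell=\phi(\tilde C)$ are therefore rational curves of degree one covering $B$. On $\tilde B$ the general one is free. Since $K_{\tilde B}(7)$ is effective, its anticanonical degree is at most $7$. So the curves $\ell$ depend on at most
\[
\dim B+7-3=n+13-f
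\]
parameters. Hence at least an $(f+1)$-dimensional family of curves $\tilde C$ maps isomorphically onto a given general $\ell$.

The fibre of $\phi$ over a general point of $\ell$ has dimension $f$. So a one-parameter family of these sections of $\phi^{-1}(\ell)\to\ell$ passes through a fixed point. By the rigidity lemma, it degenerates to a cycle $C'+C''$ in which $C'$ maps onto $\ell$ and $C''\neq0$ is contracted by $\phi$. As $L$ is ample on the fibres of $\phi$, we have $L\cdot C''\ge1$. Since $L\cdot\tilde C=1$, this forces $L\cdot C'=0$, so $C'\subset\GG_y$ for some $y\in X$.

Consequently the fibres of $\phi$ over the general points of $\ell$, viewed in $X$, all contain $y$. By Lemma \ref{fibre} they lie in a single fibre of $\rho$. They cover a dense subset of $C$, so $C$ is contracted by $\rho$. This contradicts the choice of $V$.
\end{proof}

\begin{remark}\label{remOpen}
Three points remain open for partially decomposable forms.
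\begin{enumerate}
\item When $X$ is Fano and $d=3$, we have proved connectedness only under the nefness hypothesis of Theorem \ref{thmNef}.
\item We do not know whether that hypothesis can always be removed when $X$ is not Fano. It can if $\nu\ge13$: the first four columns of Proposition \ref{van} then give all the acyclicity that the proof needs.
\item We do not prove that $D_Y(s)$ is simply connected. Even for fourfolds this does not follow from $\HH^*(\cO)$. The quotient of a product of two K3 surfaces by a diagonal Enriques involution is Calabi--Yau in our sense.
\end{enumerate}
\end{remark}

\section{Nilpotent orbits}\label{secNilp}

In this section we prove Theorem \ref{thmNilp} by realizing the zero locus as a complete intersection in a weak Fano manifold.

Let $\fn\subset\fr$ be the nilpotent and the solvable radical of $\fp\subset\fg$. Put $k=\dim\fr/\fn\ge1$ and $\ell_P=2\dim P-\dim G$. A $P$-module defines a vector bundle on $\cE_{G/P}$, which we denote by the same symbol. Let $\theta:\cE_{G/P}\to X$ be the projection. Following \cite[\S4.2]{BFMT1}, $Z=\mathscr Z(\tilde s)$ is the zero locus of the section of $(\fg/\fn)\otimes\theta^*L$ induced by $s$. It is smooth of dimension $d=\dim X-\ell_P$, with trivial canonical bundle.

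Let $Z'\supset Z$ be the zero locus of the induced section of $(\fg/\fr)\otimes\theta^*L$. It is smooth of dimension $d+k$. Since $P$ acts trivially on $\fr/\fn$, the subvariety $Z$ is cut out in $Z'$ by $k$ sections of $\theta^*L$. For the same reason, the adjunction formula gives
\begin{equation}\label{KZ}
K_{Z'}=\theta^*(K_X\otimes L^{\dim P-k})|_{Z'}=\theta^*L^{-k}|_{Z'} .
\end{equation}
The next lemma is a relative form of a standard estimate, compare \cite{BM}.

\begin{lemma}\label{semismall}
We have $\dim Z'\times_XZ'\le\dim Z'$.
\end{lemma}

\begin{proof}
Stratify $\cE_{G/P\times G/P}$ by the finitely many $G$-orbits of pairs $(\fp_1,\fp_2)$. On one stratum, $Z'\times_XZ'$ is the zero locus of the section of $\fg/(\fr_1\cap\fr_2)\otimes L$ induced by $s$. Such sections generate this bundle. So for general $s$ the zero locus is empty or has dimension
\[
\dim X-\dim(\fp_1\cap\fp_2)+\dim(\fr_1\cap\fr_2).
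\]
Since $\fn_1\cap\fn_2=(\fp_1+\fp_2)^\perp$, we have $\dim(\fn_1\cap\fn_2)=\dim(\fp_1\cap\fp_2)-\ell_P$. The kernel of $\fr_1\cap\fr_2\to\fr_1/\fn_1$ consists of nilpotent elements, so it equals $\fn_1\cap\fn_2$. The displayed dimension is therefore at most $\dim X-\ell_P+k=\dim Z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmNilp}]
Let $Z'_0$ be a connected component of $Z'$ and put $Z_0=Z\cap Z_0'$. By Lemma \ref{semismall}, $\theta$ is generically finite on $Z'_0$. By \eqref{KZ}, $-K_{Z'_0}$ is then nef and big. Thus $\HH^q(\cO_{Z'_0})=0$ for $q>0$, and $Z'_0$ is simply connected \cite{Ta}.

The complete linear system of a large multiple of $\theta^*L$ defines a morphism from $Z'_0$ to a projective space, which is semismall by Lemma \ref{semismall}. As a set, $Z_0$ is the preimage of a linear subspace of codimension at most $k$. In this situation the Lefschetz theorem of \cite[Part II, \S1.1]{GM} states that the pair $(Z'_0,Z_0)$ is $(\dim Z'_0-k)$-connected, that is, $d$-connected.

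As $d\ge2$, the manifold $Z_0$ is connected and simply connected. For $q<d$, restriction gives an isomorphism of Hodge structures $\HH^q(Z_0',\CC)\simeq\HH^q(Z_0,\CC)$. Hence $\HH^q(\cO_{Z_0})=0$ for $0<q<d$.
\end{proof}

\section{Fano degeneracy loci}\label{secFano}

We return to partially decomposable forms. At the end of \cite[Appendix B]{BFMT1} it is asked why the Riemann--Roch expression for $\chi(\cO_{D_Y(s)})$ always equals $1$ on Fano ninefolds of index at least six. A cohomological explanation is that the locus is always non-empty and connected.

\begin{proposition}
Let $X$ be Fano of dimension $n\ge9$, with $F$ globally generated and $K_X=L^{-r}$ for some $r\ge6$. For general $s$, the locus $D=D_Y(s)$ is a non-empty connected Fano variety. In particular $\chi(\cO_D)=1$.
\end{proposition}

\begin{proof}
By \eqref{Krel}, $\HH^q(FL^{-2})=\HH^q(K_\GG(7)L^{r-5})$. This group vanishes for $q>0$ by Kodaira's theorem, and for $q=0$ because $FL^{-2}=F^*L^{-1}$.

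By Serre duality and Proposition \ref{van}, the bundles $(\ad E)L^{-2}$, $(\ad E)L^{-3}$ and $FL^{-4}$ have no cohomology in degrees below $n-6$, $n-2$ and $n-3$ respectively. Hence $\HH^q(\cC_i)=0$ for $1\le i\le5$ and $q\le i$, and \eqref{res} gives $\HH^0(\cO_D)=\CC$.

Finally $D$ has canonical singularities and $K_D=L^{5-r}|_D$. So $\HH^{>0}(\cO_D)=0$ by Kawamata--Viehweg vanishing.
\end{proof}

\appendix
\section{Computation of direct images}\label{app}

We justify the table in the proof of Proposition \ref{van}. The twist by $M$ is determined by homogeneity, so we take $M$ trivial. Let $k>0$.

On $\PP(E)$, Bott's formula gives $R\pi_*\Omega^a_\pi(k)=S_{(k-a,1^a)}E$ for $a<k$, and zero for $a\ge k$. Since $S_{(2,1^4)}E=(\ad E)L$, this gives the last two rows.

On $\GG$ we use hook lengths, as in \cite{Sn}. The bundle $\Omega^a_\pi(k)$ is a sum of irreducible bundles indexed by the partitions $\lambda$ of $a$ inside a $3\times3$ square. Their weights are
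\[
(k-\lambda_3,\,k-\lambda_2,\,k-\lambda_1,\,\lambda^*_1,\,\lambda^*_2,\,\lambda^*_3).
\]
After adding $(5,4,3,2,1,0)$, two entries coincide exactly when $k=\lambda_i+\lambda_j^*-i-j+1$ for some $i,j$. This means that $k$ is a hook length of $\lambda$, and the summand then has no direct images. The other partitions are as follows.
\begin{itemize}
\item For $k=1$ there is only the empty one, which gives $F$.
\item For $k=2$ they are $\emptyset$, $(1)$, $(2,1)$ and $(3,2,1)$.
\item For $k=3$ the only one of size at least five is $(3,1,1)$.
\item For $k=4$ the only one of size at least six is $(3,2,1)$.
\end{itemize}
Bott's theorem gives the following direct images, where $b$ is the number of inversions of the shifted weight.
\begin{center}
\begin{tabular}{ccccc}\toprule
$k$&$\lambda$&shifted weight&$b$&$R^b\pi_*$\\ \midrule
2&$(2,1)$&$(7,5,3,4,2,0)$&1&$S_{(2,1,1,1,1,0)}E=(\ad E)L$\\
2&$(3,2,1)$&$(6,4,2,5,3,1)$&3&$S_{(1,1,1,1,1,1)}E=L$\\
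3&$(3,1,1)$&$(7,6,3,5,2,1)$&1&$S_{(2,2,2,1,1,1)}E=FL$\\
4&$(3,2,1)$&$(8,6,4,5,3,1)$&1&$S_{(3,2,2,2,2,1)}E=(\ad E)L^2$\\ \bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{BFMT2}
\bibitem[ACO]{ACO} M.~Andreatta, E.~Chierici, G.~Occhetta, \emph{Generalized Mukai conjecture for special Fano varieties}, Cent. Eur. J. Math. 2 (2004); arXiv:math/0309473.
\bibitem[BFMT1]{BFMT1} V.~Benedetti, S.~A.~Filippini, L.~Manivel, F.~Tanturri, \emph{Orbital degeneracy loci and applications}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020), 169--206.
\bibitem[BFMT2]{BFMT2} V.~Benedetti, S.~A.~Filippini, L.~Manivel, F.~Tanturri, \emph{Orbital degeneracy loci II: Gorenstein orbits}, Int. Math. Res. Not. (2020); arXiv:1802.08430.
\bibitem[BM]{BM} W.~Borho, R.~MacPherson, \emph{Partial resolutions of nilpotent varieties}, Astérisque 101--102 (1983).
\bibitem[GM]{GM} M.~Goresky, R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.
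\bibitem[IP]{IP} V.~A.~Iskovskikh, Yu.~G.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.
\bibitem[JLP]{JLP} T.~Józefiak, A.~Lascoux, P.~Pragacz, \emph{Classes of determinantal varieties associated with symmetric and skew-symmetric matrices}, Math. USSR Izv. 18 (1982).
\bibitem[Ko86]{Ko86} J.~Kollár, \emph{Higher direct images of dualizing sheaves I, II}, Ann. of Math. 123 and 124 (1986).
\bibitem[Ko95]{Ko95} J.~Kollár, \emph{Shafarevich maps and automorphic forms}, Princeton Univ. Press, 1995.
\bibitem[Ko96]{Ko96} J.~Kollár, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem[KMM]{KMM} J.~Kollár, Y.~Miyaoka, S.~Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. 36 (1992).
\bibitem[La]{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem[Ma]{Ma} L.~Manivel, \emph{Vanishing theorems for ample vector bundles}, Invent. Math. 127 (1997).
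\bibitem[Po]{Po} M.~Popa, \emph{Kodaira--Saito vanishing and applications}, Enseign. Math. 62 (2016).
\bibitem[Sa]{Sa} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).
\bibitem[Sn]{Sn} D.~Snow, \emph{Cohomology of twisted holomorphic forms on Grassmann manifolds and quadric hypersurfaces}, Math. Ann. 276 (1986).
\bibitem[Ta]{Ta} S.~Takayama, \emph{Simple connectedness of weak Fano varieties}, J. Algebraic Geom. 9 (2000).
\bibitem[Wah]{Wah} J.~Wahl, \emph{A cohomological characterization of $\PP^n$}, Invent. Math. 72 (1983).
\bibitem[Wal]{Wal} C.~Walter, \emph{Pfaffian subschemes}, J. Algebraic Geom. 5 (1996).
\end{thebibliography}

\end{document}
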